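\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rank}{\mathrm{rank}}

\title{The Query Complexity of Local Search in Rounds: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many values of a function on the grid $\{1,\ldots,n\}^d$ must be read to find a local minimum when the queries are submitted in $k$ batches. Br\^anzei and Li answered this question for constant $k$, and also for $k$ polynomial in $n$, apart from gaps in dimensions three and four. We give short, self-contained proofs of both theorems and close the gaps.

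The lower bounds come from extending a random path one leg at a time and comparing the runs of the algorithm on consecutive prefixes. For polynomially many rounds, the matching algorithm is a single loop that queries a sphere of random radius. The only probabilistic inequalities we use are the union bound and Markov's inequality.
\end{abstract}

\section{Introduction}

Many optimization heuristics improve a candidate solution by small changes until no such change helps. The query model isolates the cost of reaching such a solution. The candidates are the vertices of a graph, an oracle reports the value of any vertex on request, and one must find a vertex that has no neighbour of smaller value.

Two classical algorithms solve this problem on the $d$-dimensional grid of side length $n$. Aldous~\cite{Ald83} descends from the best vertex of a random sample, using $O(n^{d/2})$ queries, about half of which are made in sequence. Llewellyn, Tovey, and Trick~\cite{LTT89} repeatedly cut the grid in two. This takes $O(n^{d-1})$ queries, but they fit into $O(\log n)$ batches.

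\paragraph{Local search in rounds.}
The number of batches, or rounds, matters whenever evaluations are slow and can be run in parallel. For example, a vertex may be a setting of $d$ hyperparameters, and a query may be a full training run. Br\^anzei and Li~\cite{BL22} established the trade-off between rounds and queries on the grid. Their main result has two parts, one for constantly many rounds and one for polynomially many. We prove both parts, upper and lower bounds, by simpler arguments.

\paragraph{Roadmap to the paper.}
Sections~\ref{sec:model} and~\ref{sec:results} give the model and the theorems. Section~\ref{sec:related} describes earlier work and what we take from it. Section~\ref{sec:overview} explains the simplifications. The complete proofs are in Appendices~\ref{app:constalg}--\ref{app:polylb}. A reader interested only in constant rounds needs just Appendices~\ref{app:constalg} and~\ref{app:constlb}.

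\section{Model}\label{sec:model}

\paragraph{Local search.}
Write $[n]=\{1,\ldots,n\}$ and $\one=(1,\ldots,1)$. Two vertices of the grid $[n]^d$ are adjacent if their $L_1$ distance is one. The input is a function $f:[n]^d\to\mathbb{R}$, and a query to $x$ returns $f(x)$. The task is to output a \emph{local minimum}, that is, a vertex $x$ with $f(x)\le f(y)$ for all $y$ adjacent to $x$. Throughout, $d$ is fixed and $n$ is large.

\paragraph{Query complexity and rounds.}
In each round an algorithm queries a \emph{batch} of vertices, chosen from its coins and the answers of earlier rounds. On every input, it must be correct with probability at least $2/3$. Its \emph{cost} is the maximum over inputs of the expected number of queries. The randomized (respectively, deterministic) query complexity in $k$ rounds is the least cost of a randomized (respectively, deterministic) algorithm that uses at most $k$ rounds.

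We will run one algorithm on several inputs, always with the same coins. Two facts follow directly from the definitions.
\begin{description}
\item[(F1)] If $g$ agrees with $f$ on the first $r$ batches of the run on $f$, then the two runs have the same first $r+1$ batches. If it agrees on all of the batches, then the runs have the same output.
\item[(F2)] If $f$ and $g$ have no common local minimum, then the two outputs differ with probability at least $1/3$, because both are correct with at least that probability.
\end{description}

\section{Our Results}\label{sec:results}

For $d\ge2$ and $k\ge1$, let
\[
\gamma_k=\frac{d^{k+1}-d^k}{d^k-1}=d-1+\frac{d-1}{d^k-1}.
\]

\begin{theorem}[Local search, constant rounds]\label{thm:const}
Fix $d\ge2$ and $k\ge1$. The deterministic and randomized query complexities of local search on $[n]^d$ in $k$ rounds are both $\Theta(n^{\gamma_k})$.
\end{theorem}

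\begin{theorem}[Local search, polynomial rounds]\label{thm:poly}
Fix $d\ge3$ and $\alpha\in(0,d/2)$, and let $k=n^\alpha$ be an integer. The randomized query complexity of local search on $[n]^d$ in $k$ rounds is $\Theta\bigl(n^{(d-1)-\frac{d-2}{d}\alpha}\bigr)$.
\end{theorem}

Theorem~\ref{thm:const} is Theorem~1 of~\cite{BL22}. Theorem~\ref{thm:poly} implies every case of Theorem~2 of~\cite{BL22}, and its lower bound is stronger for $d=3$ and $d=4$. The same proof applies when there is no limit on rounds.

\begin{corollary}[Local search, fully adaptive]\label{cor:adaptive}
Fix $d\ge3$. Every randomized algorithm for local search on $[n]^d$ has cost $\Omega(n^{d/2})$.
\end{corollary}

This matches Aldous' algorithm. Zhang~\cite{Zha09} proved it for $d\ge4$, and within a factor of $\sqrt{\log n}$ for $d=3$. Table~\ref{tab:bounds} compares the bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
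\begin{tabular}{llll}
\toprule
Rounds & Dimension & Earlier lower bound & Tight bound\\
\midrule
$k=O(1)$ & $d\ge2$ & $\Omega(n^{\gamma_k})$ \cite{BL22} & $\Theta(n^{\gamma_k})$\\
$k=n^\alpha$ & $d\ge5$ & $\Omega\bigl(n^{(d-1)-\frac{d-2}{d}\alpha}\bigr)$ \cite{BL22} & $\Theta\bigl(n^{(d-1)-\frac{d-2}{d}\alpha}\bigr)$\\
 & $d=4$ & $\widetilde\Omega(n^{3-\alpha/2})$ \cite{BL22} & $\Theta(n^{3-\alpha/2})$ (*)\\
 & $d=3$ & $\Omega(\max(n^{2-2\alpha/3},n^{3/2}))$ \cite{BL22} & $\Theta(n^{2-\alpha/3})$ (*)\\
$k=\infty$ & $d=3$ & $\Omega(n^{3/2}/\sqrt{\log n})$ \cite{Zha09} & $\Theta(n^{3/2})$ (*)\\
\bottomrule
\end{tabular}
\caption{Randomized query complexity of local search on $[n]^d$. Earlier bounds are given as stated in the cited papers. A star marks a lower bound improved here.}
\label{tab:bounds}
\end{table}

\section{Related Work}\label{sec:related}

\paragraph{Query complexity of local search.}
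Aldous~\cite{Ald83} introduced the warm start and the use of random walks to build hard inputs. Llewellyn, Tovey, and Trick~\cite{LTT89} showed how to confine a local minimum by querying separators. Aaronson~\cite{Aar06} hid the minimum at the end of a random path and analyzed such inputs with his relational adversary method. Zhang~\cite{Zha09} and Sun and Yao~\cite{SY09} sharpened his bounds on grids.

We use an idea from each of the last two papers. Sun and Yao handle low dimensions by walks with unequal step lengths, as we do, although our lengths and analysis are different. Zhang's algorithm for slowly expanding graphs tests a sphere of random radius, which is likely to miss a given small set of vertices. We apply this observation to the vertices whose rank is just below that of the current one.

\paragraph{Local search in rounds.}
The closest work is that of Br\^anzei and Li~\cite{BL22}. The constant-round algorithm is theirs, as are the random staircases and their value functions, up to small changes. Lemma~\ref{lem:hit} is a probabilistic form of their bound on the cost of a query. They also consider runs on prefixes of a staircase. For polynomial rounds, we follow them in combining a warm start with long steps, in splitting large batches, and in charging a query for the number of legs it skips. Section~\ref{sec:overview} says which of their arguments we replace.

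Br\^anzei, Panageas, and Paparas~\cite{BPP26} study rounds on general graphs. For constant $k$, their lower bound gives $\Omega(n^{d/k})$ on the grid, which is not tight once $k\ge2$.

\paragraph{Parallel complexity of optimization.}
Bubeck and Mikulincer~\cite{BM20} find stationary points in few rounds by trapping a gradient flow, and we borrow the word ``trap'' from them. Zhou, Han, Takeda, and Sugiyama~\cite{ZHTS25} prove lower bounds for that problem using the staircases of~\cite{BL22}.

\section{Local Search}\label{sec:overview}

\subsection{Local Search in Constant Rounds}

\paragraph{Upper bound overview.}
As in~\cite{BL22}, the algorithm keeps a box known to contain a local minimum. Round $j$ reduces its side from $\ell_j$ to $\ell_{j+1}$ with $O(\ell_j^d/\ell_{j+1})$ queries. The sides are chosen to make these $k$ quantities equal.

\paragraph{Lower bound overview.}
A staircase is a path made of legs, where leg $j$ has a uniformly random displacement in $[\ell_j]^d$. Let $f_j$ be an input whose only local minimum is the end of leg $j$. The difficulty in analyzing a run on the full staircase is that every answer, even a miss, changes the distribution of the unseen legs. The proof in~\cite{BL22} handles this by counting good staircases with a score function and a recursion over three consecutive lengths. It then needs a separate argument for the last round.

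We avoid conditioning on the answers. The \emph{entire} run on $f_{j-1}$ is independent of leg $j$, and leg $j$ translates leg $j+1$ by a random vector. So that run probably misses leg $j+1$. If this happens for every $j$, then by induction the runs on $f_j$ and $f_{j+1}$ receive the same answers for $j$ rounds. In particular, $k$ rounds do not distinguish $f_k$ from $f_{k+1}$, and these inputs have different solutions. This is an instance of the standard hybrid method; see~\cite{BBBV97} for its use in query complexity.

\subsection{Local Search in Polynomial Rounds}

Both bounds use the length
\begin{equation}\label{eq:ell}
\ell=\lceil n\,k^{-2/d}\rceil\le n,\qquad\text{for which}\qquad n^d\le k^2\ell^d\le(2n)^d .
\end{equation}
In this notation, Theorem~\ref{thm:poly} says that the complexity is $\Theta(k\ell^{d-1})$.

\paragraph{Upper bound overview.}
After a warm start, about $k\ell$ vertices are lower than the current one, so each round should pass about $\ell$ of them. Moving to the lowest point of a sphere of radius $\ell$ need not achieve this. The fractal-like steepest descent of~\cite{BL22} therefore checks each move by recursive calls that run concurrently. We choose the radius at random, and then no check is needed. With probability at least $1/2$, the sphere misses the $\ell$ vertices just below the current one. In that case it either contains a much lower vertex or encloses a local minimum.

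\paragraph{Lower bound overview.}
Over many rounds, the algorithm will sometimes find a leg early. We track this with a list of batches that gains one entry per leg and loses at most $t$ entries when a query skips $t$ legs. The list replaces the analysis of critical points and savings in~\cite{BL22}.

We also change the walk. Every fourth leg has three times the basic scale, every sixteenth has nine times the basic scale, and so on. Among $t$ skipped legs, the one of largest scale supplies all the randomness we need. Two geometric series then replace the random walk estimates and the local central limit theorem used in~\cite{BL22}, and nothing is lost in dimensions three and four.

\section{Discussion}

If the scale grows by a factor $b$ at each power of four, our two series converge when $b<4$ and $b^d>16$. Such a $b$ exists exactly when $d>2$. It would be interesting to have an equally simple argument that is tight up to constants on the square grid with unlimited rounds.

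Br\^anzei and Li also treat the one-dimensional grid, and they transfer their constant-round lower bound to Brouwer fixed points through known reductions. We do not revisit those parts of their paper.

\appendix

\section{Algorithm for Local Search in Constant Rounds}\label{app:constalg}

\paragraph{Notation.}
Given an integer $m\ge1$, put $\lambda_j=m^{(d^k-d^{j-1})/(d^k-1)}$ and $\ell_j=\lceil\lambda_j\rceil$ for $j\in[k+1]$. Since $\lambda_j^d/\lambda_{j+1}=m^{\gamma_k}$ and $\lambda_j\le\ell_j\le2\lambda_j$, we have
\begin{equation}\label{eq:scales}
m=\ell_1\ge\cdots\ge\ell_{k+1}=1,
\qquad
\tfrac12\,m^{\gamma_k}\le\frac{\ell_j^d}{\ell_{j+1}}\le2^d m^{\gamma_k}\quad\text{for }j\in[k].
\end{equation}
A \emph{box} is a product of $d$ intervals of $[n]$, and its \emph{sides} are the sizes of these intervals. A \emph{trap} is a pair $(C,x)$, where $C$ is a box, $x\in C$, and $f(x)\le f(y)$ for every vertex $y\notin C$ adjacent to $C$.

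\begin{lemma}\label{lem:trap}
Fix $d\ge2$ and $k\ge1$. Given a trap with sides at most $m$, a deterministic algorithm finds a local minimum in $k$ rounds with $O(m^{\gamma_k})$ queries.
\end{lemma}

\begin{proof}
Round $j$ starts with a trap $(C,x)$ with sides at most $\ell_j$. Partition $C$ into at most $(2\ell_j/\ell_{j+1})^d$ boxes with sides at most $\ell_{j+1}$. Query $x$ and all vertices on the faces of these boxes. Each box has at most $2d\,\ell_{j+1}^{d-1}$ such vertices, so by~\eqref{eq:scales} this takes $O(m^{\gamma_k})$ queries.

Let $x'$ have the least value among the vertices just queried, and let $C'$ be the box of the partition that contains it. A vertex $y\notin C'$ adjacent to $C'$ either lies outside $C$, so that $f(y)\ge f(x)$, or lies on a face of another box and was queried. In both cases $f(y)\ge f(x')$. So $(C',x')$ is a trap with sides at most $\ell_{j+1}$. After round $k$ the trap is a single vertex, which is a local minimum.
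\end{proof}

The whole grid, with any of its vertices, is a trap. Taking $m=n$ gives the upper bound of Theorem~\ref{thm:const}.

\section{Algorithm for Local Search in Polynomial Rounds}\label{app:polyalg}

\paragraph{Notation.}
Order the vertices by value, breaking ties lexicographically. Let $\rank(x)$ be the number of vertices lower than $x$ in this order. Take $\ell$ from~\eqref{eq:ell}, and fix an integer $c\ge1$ with $\gamma_c\le d-1+\alpha$.

\paragraph{Algorithm.}
\begin{enumerate}
\item Query $M=24k\ell^{d-1}$ independent uniform vertices, and let $x$ be the lowest.
\item Choose $\rho\in[2\ell]$ uniformly and query the sphere $\{y\in[n]^d:\|y-x\|_\infty=\rho\}$. If it contains a vertex lower than $x$, move $x$ to such a vertex and repeat this step. Give up if more than $k/2$ iterations are needed.
\item Let $C=\{y\in[n]^d:\|y-x\|_\infty<\rho\}$. Apply Lemma~\ref{lem:trap} to $(C,x)$ with $c$ rounds.
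\end{enumerate}

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:poly}]
In Step~3, every vertex outside $C$ and adjacent to $C$ lies on the last sphere. So $(C,x)$ is a trap with sides at most $4\ell$, and the output is correct unless the algorithm gives up. There are at most $1+k/2+c\le k$ rounds. The number of queries is $O(k\ell^{d-1}+\ell^{\gamma_c})=O(k\ell^{d-1})$, because $\ell^\alpha\le n^\alpha=k$.

It remains to bound the probability of giving up. By~\eqref{eq:ell}, the vertex $x_0$ chosen in Step~1 satisfies
\[
\E[\rank(x_0)]=\sum_{r=1}^{n^d}\Bigl(1-\frac{r}{n^d}\Bigr)^M\le n^d\int_0^1(1-u)^M\,du\le\frac{n^d}{M}\le\frac{k\ell}{24}.
\]
Let $T$ be the number of iterations Step~2 would make if it never gave up. Call an iteration \emph{lucky} if its sphere has no vertex $y$ with $\rank(x)-\ell\le\rank(y)<\rank(x)$. There are at most $\ell$ such vertices, and the $2\ell$ possible spheres are disjoint. So, whatever happened before, an iteration is lucky with probability at least $1/2$. The expected number of lucky iterations is therefore at least $\E[T]/2$.

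A lucky iteration either is the last one or lowers the rank by more than $\ell$, so there are at most $1+\rank(x_0)/\ell$ of them. Hence $\E[T]\le2+k/12$. By Markov's inequality, $\Pr[T>k/2]\le4/k+1/6$, which is at most $1/3$ once $k\ge24$.
\end{proof}

\section{Randomized Lower Bound for Local Search in Constant Rounds}\label{app:constlb}

\paragraph{Value function.}
A walk $\one=w_0,w_1,\ldots,w_T$ along edges of the grid defines the input
\begin{equation}\label{eq:value}
f(v)=\begin{cases}
-\max\{t:w_t=v\}&\text{if the walk visits }v,\\
\|v-\one\|_1&\text{otherwise.}
\end{cases}
\end{equation}
Its only local minimum is $w_T$. Indeed, any other visited vertex has a larger value than the vertex that follows its last visit, and an unvisited vertex has a larger value than a neighbour closer to $\one$. Extending the walk changes $f$ only at vertices that the extension enters.

\paragraph{Staircase structure.}
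Given positive integers $\ell_1,\ldots,\ell_K$, called \emph{scales}, choose $\xi_j\in[\ell_j]^d$ uniformly, independently of each other and of the algorithm's coins. The \emph{staircase} is a walk in $\Z^d$ that starts at $\one$ and has $K$ \emph{legs}. Leg $j$ adds $\xi_j$ to the position by unit steps, first in coordinate $1$, then in coordinate $2$, and so on. Let $P_j$ be the set of points entered during leg $j$. Then $|P_j|\le d\ell_j$.

\begin{lemma}\label{lem:hit}
Let $1\le a<j\le K$, and let $S\subseteq[n]^d$ be determined by the coins and $\xi_1,\ldots,\xi_{a-1}$. Then
\[
\Pr[S\cap P_j\ne\emptyset]\le\E|S|\cdot\frac{d\ell_j}{\ell_a^d}.
\]
\end{lemma}

\begin{proof}
Fix the coins and every $\xi_i$ with $i\ne a$. Then $S$ is fixed, and $P_j=\xi_a+Z$ for a fixed set $Z$ with $|Z|\le d\ell_j$. For each $s\in S$ and $z\in Z$, at most one of the $\ell_a^d$ values of $\xi_a$ satisfies $\xi_a+z=s$. Take a union bound and average.
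\end{proof}

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:const}]
Use the $K=k+1$ scales in~\eqref{eq:scales} with $m=\lfloor(n-1)/(k+1)\rfloor$, so that the staircase stays in $[n]^d$. For $0\le j\le k+1$, let $f_j$ be the input~\eqref{eq:value} defined by the first $j$ legs. Consider a $k$-round algorithm of cost $Q$, and let $S_j$ be the set of all vertices it queries on $f_j$. This set is determined by the coins and $\xi_1,\ldots,\xi_j$, and $\E|S_j|\le Q$. Suppose that
\begin{equation}\label{eq:miss}
S_{j-1}\cap P_{j+1}=\emptyset\qquad\text{for all }j\in[k].
\end{equation}
Regard the output as batch $k+1$. We claim that for every $j\in[k+1]$, the runs on $f_{j-1}$ and $f_j$ have the same first $j$ batches. This holds for $j=1$, since the first batch does not depend on the input. If it holds for some $j\le k$, then the first $j$ batches on $f_j$ lie in $S_{j-1}$, so they avoid $P_{j+1}$. Thus $f_{j+1}$ agrees with $f_j$ on them, and (F1) gives the claim for $j+1$.

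In particular, \eqref{eq:miss} implies that the outputs on $f_k$ and $f_{k+1}$ are equal. These inputs have no common local minimum, so by (F2), condition~\eqref{eq:miss} fails with probability at least $1/3$. Lemma~\ref{lem:hit} and~\eqref{eq:scales} now give
\[
\frac13\le\sum_{j=1}^k\Pr[S_{j-1}\cap P_{j+1}\ne\emptyset]\le\sum_{j=1}^kQ\cdot\frac{d\ell_{j+1}}{\ell_j^d}\le\frac{2dkQ}{m^{\gamma_k}}.
\]
Hence $Q\ge m^{\gamma_k}/(6dk)=\Omega(n^{\gamma_k})$.
\end{proof}

\section{Randomized Lower Bound for Local Search in Polynomial Rounds}\label{app:polylb}

\subsection{Notation and Definitions}

A long staircase leaves the grid, so we reflect it at the walls. Let $\varphi:\Z\to[n]$ be the map of period $2n-2$ whose values at $1,2,\ldots,2n-2$ are $1,2,\ldots,n,n-1,\ldots,2$. Applied to each coordinate, $\varphi$ turns the staircase into a walk along edges of $[n]^d$. In this appendix, $f_j$ is the input~\eqref{eq:value} defined by the first $j$ legs of the reflected walk. Thus $f_{j-1}$ and $f_j$ agree outside $\varphi(P_j)$.

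We use scales $\ell_1,\ldots,\ell_K\in[n]$ with $\ell_K=1$. Then $\xi_K=\one$, and $\varphi(z+\one)\ne\varphi(z)$ for all $z$, so $f_{K-1}$ and $f_K$ have no common local minimum.

On any $n$ consecutive integers, $\varphi$ takes each value at most twice. So for given $s$ and $z$, at most $2^d$ values of $\xi_a$ satisfy $\varphi(\xi_a+z)=s$. For $a$, $j$, and $S$ as in Lemma~\ref{lem:hit}, the proof of that lemma gives
\begin{equation}\label{eq:hitfold}
\Pr[S\cap\varphi(P_j)\ne\emptyset]\le\E|S|\cdot\frac{2^dd\,\ell_j}{\ell_a^d}.
\end{equation}
Finally, define
\[
W=\sum_{j=2}^K\ \sum_{t=1}^{j-1}\frac{t\,\ell_j}{\max(\ell_{j-t},\ldots,\ell_{j-1})^d}.
\]

\subsection{Counting the Rounds}

\begin{lemma}\label{lem:rounds}
Suppose an algorithm for local search makes at most $q$ queries per round and, on every input, uses at most $R$ rounds in expectation. Then $K/3\le R+2^dd\,qW$.
\end{lemma}

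\begin{proof}
Pad each run with empty batches after it stops. We build a list of batches in stages $0,\ldots,K$, so that after stage $j$ the list is an initial part of the run on $f_j$. At stage $0$ it consists of the algorithm's first batch, $B_0$. Stage $j\ge1$ has two steps.
\begin{enumerate}
\item If some batch in the list meets $\varphi(P_j)$, delete everything after the first such batch. In either case, $f_j$ agrees with $f_{j-1}$ on all remaining batches except possibly the last. By (F1), the list is now an initial part of the run on $f_j$.
\item Append the next batch of the run on $f_j$, and call it $B_j$.
\end{enumerate}
By construction, $B_j$ is determined by the coins and $\xi_1,\ldots,\xi_j$. Let $D$ be the total number of deleted batches, so that the final list has length $K+1-D$.

If the first batch to meet $\varphi(P_j)$ at stage $j$ is $B_{j-t-1}$, then only the $t$ batches $B_{j-t},\ldots,B_{j-1}$ can be deleted at that stage. Apply~\eqref{eq:hitfold} to $S=B_{j-t-1}$, taking for $a$ an index of largest scale among $j-t,\ldots,j-1$. This gives
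\[
\E[D]\le\sum_{j=2}^K\sum_{t=1}^{j-1}t\cdot\Pr[B_{j-t-1}\cap\varphi(P_j)\ne\emptyset]\le2^dd\,qW.
\]

Let $r$ be the number of rounds used on $f_{K-1}$, so that $\E[r]\le R$. By (F2), the outputs on $f_{K-1}$ and $f_K$ differ with probability at least $1/3$. When they do, (F1) shows that one of the first $r$ batches on $f_{K-1}$ meets $\varphi(P_K)$. Then at most $r$ batches remain after the first step of stage $K$, and so $K+1-D\le r+1$. Thus the nonnegative variable $r+D$ is at least $K$ with probability at least $1/3$. It follows that $K/3\le R+\E[D]$.
\end{proof}

\subsection{Choosing the Scales}

\begin{lemma}\label{lem:scales}
Let $d\ge3$. For all integers $\ell\ge1$ and $K\ge2$, there are scales in $[n]$ with $\ell_K=1$ and
\[
W\le4K\ell\,\Bigl(\frac{K^2}{n^d}+\frac{20}{\ell^d}\Bigr).
\]
\end{lemma}

\begin{proof}
For $j<K$, let $\ell_j=\min(n,3^h\ell)$, where $4^h$ is the largest power of four dividing $j$. At most $K/4^h$ indices in $[K]$ are multiples of $4^h$, so
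\[
\sum_{j=1}^K\ell_j\le\sum_{h\ge0}\frac{K}{4^h}\cdot3^h\ell=4K\ell .
\]
If $4^h\le t<4^{h+1}$, then one of the indices $j-t,\ldots,j-1$ is a multiple of $4^h$, and its scale is at least $\min(n,3^h\ell)$. The integers $t$ in this range sum to at most $8\cdot16^h$. Since $3^d\ge27$, for every $j\le K$ we get
\[
\sum_{t=1}^{j-1}\frac{t}{\max(\ell_{j-t},\ldots,\ell_{j-1})^d}
\le\frac{K^2}{n^d}+\sum_{h\ge0}\frac{8\cdot16^h}{27^h\,\ell^d}
\le\frac{K^2}{n^d}+\frac{20}{\ell^d}.
\]
Multiply by $\ell_j$ and sum over $j$.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:poly}]
Consider a $k$-round algorithm of cost $Q$, and put $q=\lfloor Q/k\rfloor+1$. Spread each batch of size $b$ over $\lceil b/q\rceil$ rounds. The new algorithm makes at most $q$ queries per round and uses at most $k+Q/q\le2k$ rounds in expectation.

Take $K=12k$ and $\ell$ from~\eqref{eq:ell}. Then $K^2/n^d=O(\ell^{-d})$, so Lemma~\ref{lem:scales} gives $W=O(k\ell^{1-d})$. By Lemma~\ref{lem:rounds},
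\[
4k\le2k+O(qk\ell^{1-d}),
\]
and hence $q=\Omega(\ell^{d-1})$. Since $\alpha<d/2$, we have $\ell\to\infty$. Therefore
\[
Q\ge k(q-1)=\Omega(k\ell^{d-1})=\Omega\bigl(n^{(d-1)-\frac{d-2}{d}\alpha}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adaptive}]
An algorithm of cost $Q$ can make its queries one at a time, so Lemma~\ref{lem:rounds} applies with $q=1$ and $R=Q$. Let $\ell$ be a constant and $K=\lfloor(n/\ell)^{d/2}\rfloor$. Lemma~\ref{lem:scales} gives $W\le84K\ell^{1-d}$. If $\ell$ is large enough in terms of $d$, then $2^dd\,W\le K/6$, and so $Q\ge K/6=\Omega(n^{d/2})$.
\end{proof}

\end{document}
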